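\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qd}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Symplectic Integration of Noncanonical Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine in what sense a general-purpose symplectic integrator exists for Hamiltonian systems written in noncanonical coordinates. We prove that no consistent one-step method which evaluates the symplectic potential and its derivatives at finitely many points can preserve every symplectic form, and hence that there is no general-purpose Poisson integrator of this kind. We then show that the obstruction disappears on the cotangent bundle of the phase space. Adding a multiple of the squared residual to the phase space action makes it coercive, and a Galerkin discretization of the result is exactly symplectic, has any prescribed order, and converges geometrically in the polynomial degree. For analytic data and suitable starting values, which we construct, its parasitic modes do not grow and its energy error stays bounded for times exponentially long in the inverse step size.
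\end{abstract}

\maketitle

\section{Introduction}

Symplectic integrators owe their reliability to backward error analysis. For an analytic Hamiltonian in canonical coordinates, they follow a nearby Hamiltonian system up to an exponentially small defect, and so they nearly conserve energy for exponentially long times. See \cite{BG} and \cite[Chapter IX]{HLW}. Many models, however, come with a symplectic form that is not constant. Guiding center motion and magnetic field line flow are standard examples. Darboux coordinates exist for such systems, but finding them generally requires solving further differential equations. Whether a symplectic integrator can be built for an arbitrary system of this type, using only evaluations of the data, is a long-standing question in geometric integration. See, for example, \cite[Section VII.4]{HLW} and \cite{Kar,Kraus,BHL}.

Several partial answers are known. Variational discretizations of the phase space Lagrangian were studied in \cite{RM,QG,TD}. They act on twice as many variables as the original system, and the additional parasitic modes can be unstable \cite{EFQT}. The degenerate variational integrators of \cite{EFB} have no such modes, but they require half of the components of the symplectic potential to vanish. Projection is used in \cite{Kraus} to suppress the parasitic modes, in general at the cost of exact symplecticity. The Poisson integrators of \cite{Cos} start from a local symplectic groupoid, which has to be constructed first.

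This paper answers the question in two parts. Theorem \ref{thm:nogo} shows that on the original phase space the answer is negative, for explicit, implicit, multiderivative and projection methods alike. It also shows that the restriction in \cite{EFB} cannot be relaxed by even one component. Theorem \ref{thm:main} shows that on the doubled phase space the answer is positive, with the same time scale as in the canonical theory.

The construction rests on an idea of Hall and Leok \cite{HL}. If an action is coercive on short intervals, then restricting it to polynomial curves gives a symplectic method which is as accurate as polynomial approximation allows, and which therefore converges geometrically in the degree. Their analysis does not apply to the phase space action, which is linear in the velocity and has no minimizers. We add a penalty which vanishes on true trajectories and makes the action coercive. The Galerkin argument then gives accuracy, and the sign of the penalty gives stability.

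The closest earlier work is that of Burby, Hirvijoki and Leok \cite{BHL}, which builds on \cite{BH}; see also \cite{XQ}. The idea of giving the system a small mass, so that the parasitic motion becomes a fast gyration with an adiabatic invariant, is theirs. Their integrator uses a compatible almost complex structure and a nonresonant rotation angle, and their stability estimates hold for times that are powers of the small parameter. The method below has arbitrary order, uses the Euclidean norm and point values only, and is stable for exponentially long times. Our proof uses the iteration of Neishtadt \cite{Nei}, in the forms developed for slow manifolds \cite{GL} and for linear adiabatic theory \cite{Nen}. The dependence of the time scale on the starting error is analogous to that found for multistep methods in \cite{HaLu}. To our knowledge, Theorem \ref{thm:nogo} is the first impossibility proof for this problem that is not tied to a particular family of methods.

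\subsection{Noncanonical Systems}

Let \(U\subset\R^{2n}\) be open. The data are a one-form \(\theta=\sum_i\theta_i\,dz^i\), called the \emph{symplectic potential}, and a Hamiltonian \(H\). We assume that the matrix
\[
\Omega=D\theta^{T}-D\theta,\qquad \Omega_{ij}=\partial_i\theta_j-\partial_j\theta_i,
\]
of \(d\theta\) is invertible on \(U\). The Euler--Lagrange equations of the \emph{phase space Lagrangian} \(L(z,\dot z)=\theta(z)\cdot\dot z-H(z)\) are
\begin{equation}\label{eq:ode}
\dot z=X(z),\qquad X=\Omega^{-1}\nabla H .
\end{equation}
Equivalently, \(i_Xd\theta=-dH\). The flow \(\varphi_t\) of \eqref{eq:ode} preserves \(d\theta\) and \(H\). The momentum of \(L\) is \(p=\theta(z)\), so the true motion occupies only the graph of \(\theta\) in \(T^*U\). A variational integrator \cite{MW} acts on a full neighborhood of this graph, and motion away from the graph is what we call parasitic.

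\section{Construction}

\subsection{The Penalized Action}

Fix a compact set \(\K\subset U\), in which the computation is to take place, and a constant
\[
\kappa>4\max_{\K}\|\Omega\| .
\]
For a step size \(h\), put \(\eps=\kappa h\) and
\begin{equation}\label{eq:Leps}
L_\eps(z,\dot z)=\theta(z)\cdot\dot z-H(z)+\frac{\eps}{2}\,|\dot z-X(z)|^2 .
\end{equation}
The last term vanishes to second order along solutions of \eqref{eq:ode}, so these remain exact solutions of the Euler--Lagrange equations of \(L_\eps\). On an interval of length \(h\), the Poincar\'e inequality shows that this term dominates the indefinite part \(\Omega\,\delta\dot z\cdot\delta z\) of the second variation. This is the coercivity required in \cite{HL}.

\subsection{Choice of Function Space and Quadrature}

Let \(\PP_s\) be the space of vector-valued polynomials of degree at most \(s\ge1\) on \([0,1]\). Let \(\qd{f}=\sum_{i=1}^sb_if(c_i)\) be the Gauss rule on \([0,1]\). It has positive weights and is exact for degree \(2s-1\). The discrete action of \(q\in\PP_s\) is
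\[
\mathbb{S}(q)=h\qd{L_\eps(q,q'/h)} .
\]
One step \((z,p)\mapsto(z_1,p_1)\) of the method consists of finding \(q\in\PP_s\) and \(p_1\) such that
\begin{equation}\label{eq:step}
q(0)=z,\qquad D\mathbb{S}(q)[\eta]=p_1\cdot\eta(1)-p\cdot\eta(0)\quad\text{for all }\eta\in\PP_s,
\end{equation}
and setting \(z_1=q(1)\). Apart from \(\theta(z)\) and \(\theta(z_1)\), which enter \eqref{eq:v} below, only \(\theta\), \(H\) and their first two derivatives at the \(s\) points \(q(c_i)\) are needed. Wherever \(q\) depends smoothly on \((z,p)\), equation \eqref{eq:step} gives
\begin{equation}\label{eq:exact}
p_1\cdot dz_1-p\cdot dz=d\,\mathbb{S}(q),
\end{equation}
so the method is exact symplectic on \(T^*U\).

We measure the distance from the graph of \(\theta\) by the variable \(v\) defined by
\begin{equation}\label{eq:v}
p=\theta(z)+\eps v ,
\end{equation}
and we write the method as \((z_1,v_1)=\Psi(z,v)\).

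\section{Existence, Convergence and Stability}

In this section we first show that \(\Psi\) is well defined. We then estimate the error of one step, and finally study long orbits.

Throughout the section and the appendix, \(\theta\) and \(H\) are real analytic. We write \(\K_\rho\) for the complex \(\rho\)-neighborhood of \(\K\). We take \(\rho\) so small that the data are holomorphic near the closure of \(\K_\rho\), with \(\Omega\) invertible and \(\|\Omega\|\le\kappa/4\) there. The dot product is bilinear, and norms are Hermitian.

All constants, including those in \(\OO(\cdot)\) and the upper bound on \(h\), are independent of \(s\) and \(h\). Estimates for holomorphic functions are understood on \(\K_\rho\). We allow \(\rho\) to shrink finitely many times, so these estimates may be differentiated by Cauchy's inequality. We also write
\[
\nu=e^{-c/h},
\]
where \(c>0\) may decrease from line to line. In particular, \(\nu\) absorbs fixed negative powers of \(h\).

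\subsection{Existence and Uniqueness}

Let \(\|\cdot\|\) denote the \(L^2\) norm on \([0,1]\) when applied to polynomials.

\begin{theorem}\emph{(Existence and Uniqueness of the Step)}\label{thm:exist}
For small \(h\), \(z\in\K_\rho\) and \(|v|\le2\), equation \eqref{eq:step} has exactly one solution with \(\|q'/h-X(z)\|\le4\). The map \(\Psi\) is holomorphic, is real for real arguments, and satisfies
\begin{equation}\label{eq:form}
z_1=z+\OO(h),\qquad v_1=R(z)v+\OO(h),\qquad R=I+\frac{\Omega}{\kappa}+\sum_{j\ge2}m_j\Big(\frac{\Omega}{\kappa}\Big)^j,
\end{equation}
where the \(m_j\) are real numbers depending only on \(s\), with \(|m_j|\le1\).
\end{theorem}

\begin{proof}
Write \(q=z+hy\) and \(r=y'-X(q)\). Differentiating the discrete action gives
\[
D\mathbb{S}(q)[\eta]=\qd{(\theta(q)+\eps r)\cdot\eta'}+h\qd{(D\theta^Ty'-\nabla H-\eps DX^Tr)\cdot\eta}.
\]
Introduce the quadrature error
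\[
E[\eta]=\qd{(\theta(q)\cdot\eta)'}-\big[\theta(q)\cdot\eta\big]_0^1 .
\]
Since \((\theta(q)\cdot\eta)'=\theta(q)\cdot\eta'+hD\theta\,y'\cdot\eta\) and \(\Omega y'-\nabla H=\Omega r\), equation \eqref{eq:step} becomes, after division by \(\eps\),
\begin{equation}\label{eq:weak}
\qd{r\cdot\eta'}+\frac1\kappa\qd{\Omega(q)r\cdot\eta}-h\qd{DX(q)^Tr\cdot\eta}+\frac{E[\eta]}{\eps}=v_1\cdot\eta(1)-v\cdot\eta(0).
\end{equation}

We take \(\sigma=y'-X(z)\in\PP_{s-1}\) as the unknown, and suppose that \(\|\sigma\|\le5\). Then \(y\) is uniformly bounded on \([0,1]\). The quadrature is exact for \(|y'|^2\) and \(|\eta'|^2\). Consequently, replacing \(r\) by \(\sigma\), replacing \(\Omega(q)\) by \(\Omega(z)\), and dropping the third term changes the left side of \eqref{eq:weak} by \(\OO(h)(\|\eta'\|+\sup|\eta|)\).

The fourth term obeys the same bound. Indeed, \(E[\eta]\) is unchanged when \(\theta(q)\) is replaced by
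\[
\Theta=\theta(q)-\theta(z)-hD\theta(z)y,
\]
because the subtracted terms have degree at most \(s\). We have \(|\Theta|\le Ch^2\) and \(|\Theta'|\le Ch^2|y'|\), and the bound follows.

Let \(\mathcal I\sigma(\tau)=\int_0^\tau\sigma\), and let \(\Pi\) be the orthogonal projection onto \(\PP_{s-1}\). We test \eqref{eq:weak} with \(\eta(\tau)=-\int_\tau^1\psi\) for \(\psi\in\PP_{s-1}\), and with constant \(\eta\). These functions span \(\PP_s\), so \eqref{eq:weak} is equivalent to
\begin{align}
\sigma&=v+\kappa^{-1}\Omega(z)\,\Pi\mathcal I\sigma+hN(z,\sigma),\label{eq:fix}\\
v_1&=v+\kappa^{-1}\Omega(z)\int_0^1\sigma+hN_1(z,\sigma),\label{eq:fix2}
\end{align}
where \(N\) and \(N_1\) are holomorphic and uniformly bounded for \(\|\sigma\|\le5\). By Cauchy's inequality they are uniformly Lipschitz for \(\|\sigma\|\le4\). Since \(\|\Pi\mathcal I\|\le1\) and \(\|\Omega\|\le\kappa/4\), the right side of \eqref{eq:fix} is a contraction of the ball \(\|\sigma\|\le4\), with constant \(\frac14+\OO(h)\). This gives existence, uniqueness, holomorphy and reality.

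Finally, \(z_1=z+hX(z)+h\int_0^1\sigma\). Solving \eqref{eq:fix} by a Neumann series gives \eqref{eq:form} with \(m_j=\int_0^1(\Pi\mathcal I)^{j-1}1\).
\end{proof}

Two consequences of \eqref{eq:form} will be used. Since \(\sum_{j\ge1}4^{-j}=\frac13\), the matrices \(R^{-1}\) and \((I-R)^{-1}\) are \(\OO(1)\). For real \(z\), the matrix \(R\) is normal, and an eigenvector of \(\Omega\) with eigenvalue \(i\omega\) is an eigenvector of \(R\) with an eigenvalue \(\lambda\) satisfying
\begin{equation}\label{eq:gap}
\Big|\operatorname{Im}\lambda-\frac{\omega}{\kappa}\Big|\le\frac{|\omega|}{3\kappa}.
\end{equation}
Thus \(R\) keeps the positive and negative frequencies of \(\Omega\) in opposite half planes, at a uniform distance from the real axis.

\subsection{Order and Geometric Convergence}

As in \cite{HL}, the error is controlled by that of a polynomial approximation to the true solution.

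\begin{theorem}\emph{(Error of One Step)}\label{thm:local}
There is a constant \(C_0\) such that, with
\[
\delta=(C_0h)^s,
\]
the point \((z_1,v_1)=\Psi(z,0)\) satisfies \(z_1=\varphi_h(z)+\OO(h\delta)\) and \(v_1=\OO(\delta)\).
\end{theorem}

\begin{proof}
The functions \(\varphi_t(z)\) and \(\theta(\varphi_t(z))\) are holomorphic and bounded for \(t\) in a fixed disc. Hence, for large enough \(C_0\), the functions \(\varphi_{h\tau}(z)\) and \(\theta(\varphi_{h\tau}(z))\) of \(\tau\) differ from their Taylor polynomials of degree \(s\) by \(\OO(h\delta)\) in \(C^1[0,1]\). Call these polynomials \(\hat q\) and \(\hat\theta\).

For \(q=\hat q\) we have \(r=\OO(\delta)\). Moreover \(\theta(\hat q)-\hat\theta=\OO(h\delta)\) in \(C^1\), and the quadrature is exact for \((\hat\theta\cdot\eta)'\). Therefore \(E[\eta]=\OO(h\delta)(\|\eta'\|+\sup|\eta|)\). It follows that \(\hat q\) satisfies \eqref{eq:fix} and \eqref{eq:fix2}, with \(v=v_1=0\), up to residuals \(\OO(\delta)\). Since \eqref{eq:fix} is a contraction, the true solution has \(\|q'-\hat q'\|=\OO(h\delta)\), and \eqref{eq:fix2} gives \(v_1=\OO(\delta)\).
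\end{proof}

From now on \(C_0h\le1\), so that \(\delta\le1\) and \(\delta=\OO(h)\).

\subsection{Long-Time Stability}

We can now state the main result about the method.

\begin{theorem}\emph{(Stability and Backward Error Analysis)}\label{thm:main}
There are constants \(c,C,h_0>0\) with the following property. For every \(s\ge1\) and \(0<h\le h_0\), there are real analytic functions \(w\) and \(H_h\) on a neighborhood of \(\K\), with
\[
|w|+|H_h-H|\le C\delta .
\]
Let \((z_j,v_j)\) be a real orbit of \(\Psi\) with \(\mu=|v_0-w(z_0)|\le c\). If \(z_0,\dots,z_k\in\K\) and
\[
kh\le\frac{c}{\mu+e^{-c/h}},
\]
then:
\begin{enumerate}
\item \(|v_k-w(z_k)|\le C(\mu+\delta e^{-c/h})\);
\item \(|H(z_k)-H(z_0)|\le C(\mu+\delta)\);
\item there are points \(\zeta_0,\dots,\zeta_k\) with \(|\zeta_j-z_j|\le Ch(\mu+\delta)\) and
\[
|\zeta_{j+1}-\tilde\varphi_h(\zeta_j)|\le Ch\,(\mu^2+\delta e^{-c/h}),
\]
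where \(\tilde\varphi_t\) is the flow of the Hamiltonian system with potential \(\theta+\eps w\) and Hamiltonian \(H_h\).
\end{enumerate}
\end{theorem}

The proof has three parts. We find an almost invariant graph \(v=w(z)\), we find a norm which is almost preserved by the motion normal to this graph, and we identify the motion along it. The first two parts use the same lemma. Both of the following lemmas are proved in the appendix.

\begin{lemma}\emph{(Almost Invariant Sections)}\label{lem:section}
Let \(f(z,w)=z+\OO(h)\) and \(g(z,w)=\OO(1)\) be holomorphic for \(z\in\K_\rho\) and \(w\) in a fixed ball about the origin of a finite-dimensional space. Suppose that
\[
g(z,0)=\OO(\gamma),\qquad \partial_wg(z,0)=G(z)+\OO(h),
\]
where \(\gamma=\OO(h)\), and where \(G\) is holomorphic with \((I-G)^{-1}=\OO(1)\). Put \(w_0=0\) and
\begin{equation}\label{eq:iter}
w_{k+1}=w_k+(I-G)^{-1}e_k,\qquad e_k(z)=g(z,w_k(z))-w_k\big(f(z,w_k(z))\big).
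\end{equation}
These functions are holomorphic on \(\K_{\rho/2}\) for \(k\le\bar k=\lfloor c/h\rfloor\). The function \(w=w_{\bar k}\) satisfies
\[
w=\OO(\gamma),\qquad w-w_k=\OO(16^{-k}\gamma),\qquad e_{\bar k}=\OO(\gamma\nu),
\]
and it is real for real \(z\) if the data are.
\end{lemma}

\begin{lemma}\emph{(The Modified Hamiltonian)}\label{lem:bea}
Let \(F=\varphi_h+\OO(h\delta)\) be a holomorphic map and \(\theta_h=\theta+\OO(h\delta)\) a holomorphic one-form, both real for real arguments. Suppose that \(F^*\theta_h-\theta_h=dS+\OO(\delta\nu)\) for a holomorphic function \(S\) which is real for real arguments. Then there is a real analytic \(H_h=H+\OO(\delta)\) near \(\K\) such that the flow \(\tilde\varphi_t\) of \((\theta_h,H_h)\) satisfies \(F=\tilde\varphi_h+\OO(\delta\nu)\).
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The slow graph.} Apply Lemma \ref{lem:section} with \((f,g)=\Psi\), \(G=R\) and \(\gamma=\delta\). Its hypotheses hold by Theorems \ref{thm:exist} and \ref{thm:local}. We obtain \(w=\OO(\delta)\) and a map \(F\) such that
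\begin{equation}\label{eq:slow}
\Psi(z,w(z))=\big(F(z),\,w(F(z))+\OO(\delta\nu)\big).
\end{equation}
Since \(\partial_vz_1=\OO(h)\), we have \(F=\varphi_h+\OO(h\delta)\). Put \(\theta_h=\theta+\eps w\), and let \(\Omega_h=\Omega+\OO(h\delta)\) be the matrix of \(d\theta_h\). Restricting \eqref{eq:exact} to the graph of \(w\) and using \eqref{eq:slow} shows that \(F^*\theta_h-\theta_h\) is exact up to \(\OO(\delta\nu)\). Lemma \ref{lem:bea} now provides \(H_h\), and
\begin{equation}\label{eq:F}
F=\tilde\varphi_h+\OO(\delta\nu).
\end{equation}

\emph{Normal coordinates.} For \(|v-w(z)|\le1\), introduce the coordinates
\[
u=v-w(z)=\frac{p-\theta_h(z)}{\eps},\qquad \zeta=z-\eps\,\Omega_h(z)^{-1}u .
\]
The canonical Poisson bracket, with \(\{z^i,p_j\}=\delta^i_j\), gives the matrices \(\{z,u\}=\eps^{-1}I\) and
\begin{equation}\label{eq:brackets}
\{u,u\}=\eps^{-2}\Omega_h(z),\qquad \{\zeta,u\}=\OO(|u|),\qquad \{\zeta,\zeta\}=\OO(1).
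\end{equation}
Write \(\Psi\) as \((\zeta,u)\mapsto(\zeta_1,u_1)\). At \(u=0\), equation \eqref{eq:slow} gives \(u_1=\OO(\delta\nu)\) and \(\zeta_1=F(\zeta)+\OO(\delta\nu)\). Hence \(\partial_\zeta u_1=\OO(\delta\nu)\) there as well. Let
\[
A(\zeta)=\partial_uu_1(\zeta,0),\qquad B(\zeta)=\partial_u\zeta_1(\zeta,0).
\]
By \eqref{eq:form} and \(w=\OO(h)\), both \(u_1-R(\zeta)u\) and \(\zeta_1-\zeta\) are \(\OO(h)\) on a fixed complex domain. So \(A=R+\OO(h)\), and the second derivatives of \(\zeta_1\) and \(u_1\) with respect to \(u\) are \(\OO(h)\).

The map \(\Psi\) is symplectic, and therefore preserves brackets. Computing \(\{u_1,u_1\}\) and \(\{\zeta_1,u_1\}\) at \(u=0\) by the chain rule, and comparing with \eqref{eq:brackets} at the image point, we find
\begin{equation}\label{eq:Asymp}
A\,\Omega_hA^T=\Omega_h\circ F+\OO(\delta\nu),\qquad B\,\Omega_hA^T=\OO(\delta\nu).
\end{equation}
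In particular \(B=\OO(\delta\nu)\). Taylor's theorem then gives
\begin{equation}\label{eq:normal}
\zeta_1=F(\zeta)+\OO(\delta\nu+h|u|^2),\qquad u_1=A(\zeta)u+\OO(\delta\nu+h|u|^2).
\end{equation}

\emph{An almost invariant norm.} For a matrix \(Y\) with no real eigenvalue, let \(\mathcal S(Y)=i(P_+-P_-)\), where \(P_\pm\) are the spectral projections of \(Y\) for the upper and lower half planes. The map \(\mathcal S\) is holomorphic, commutes with conjugation by invertible matrices, sends real matrices to real matrices, and satisfies \(\mathcal S\circ\mathcal S=\mathcal S\).

Put \(J_0=\mathcal S(\Omega)\), and from now on let \(P_\pm\) be the projections of \(\Omega\). The matrix \(J_0\) commutes with \(R\). For real \(z\), the matrix \(\Omega^{-1}J_0=(-\Omega^2)^{-1/2}\) is symmetric and positive definite. We apply Lemma \ref{lem:section} again, now to a small matrix variable \(W\), with
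\[
f(z,W)=F(z),\qquad g(z,W)=A(z)\,\mathcal S(J_0(z)+W)\,A(z)^{-1}-J_0(F(z)).
\]
Here \(g(z,0)=\OO(h)\). The derivative of \(\mathcal S\) at \(J_0\) is \(W\mapsto P_+WP_-+P_-WP_+\), so we may take
\[
G(z)W=R\,(P_+WP_-+P_-WP_+)\,R^{-1}.
\]
For real \(z\), this is a normal operator. Its eigenvalues are \(0\) and ratios \(\lambda/\lambda'\) of eigenvalues of \(R\) lying in opposite half planes. By \eqref{eq:gap}, they are uniformly separated from \(1\). Since \(G\) is uniformly Lipschitz in \(z\), we have \((I-G)^{-1}=\OO(1)\) on a fixed complex neighborhood of \(\K\).

The lemma yields \(W=\OO(h)\) such that \(J_1=J_0+W\) satisfies
\[
J_1\circ F=A\,\mathcal S(J_1)A^{-1}+\OO(\nu).
\]
Applying \(\mathcal S\) to both sides, we see that \(J=\mathcal S(J_1)=J_0+\OO(h)\) satisfies
\begin{equation}\label{eq:J}
(J\circ F)\,A=AJ+\OO(\nu).
\end{equation}
For real \(\zeta\) and \(u\), define
\[
|u|_\zeta^2=u^T\,\Omega_h(\zeta)^{-1}J(\zeta)\,u .
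\]
For small \(h\), this is a norm which is uniformly equivalent to \(|u|\) and uniformly Lipschitz in \(\zeta\). The first identity in \eqref{eq:Asymp} gives \(A^T(\Omega_h\circ F)^{-1}A=\Omega_h^{-1}+\OO(\nu)\). Together with \eqref{eq:J}, this implies
\begin{equation}\label{eq:norm}
|A(\zeta)u|_{F(\zeta)}=(1+\OO(\nu))\,|u|_\zeta .
\end{equation}

\emph{Summation.} Let \((\zeta_j,u_j)\) be the orbit in the new coordinates, and put \(a_j=|u_j|_{\zeta_j}\). Decrease \(c\) once more, so that every \(\nu\) above may be replaced by \(h\nu^2\), and then keep \(\nu\) fixed. While \(a_j\) is small, \eqref{eq:normal} and \eqref{eq:norm} give
\[
a_{j+1}\le a_j+Ch\,(a_j^2+\nu^2a_j+\delta\nu^2).
\]
Put \(m=a_0+\delta\nu\), so that \(m\le C(\mu+\nu)\). If \(a_j\le2m\) for \(j<k\), then
\[
a_k\le m+Ckh\,(\mu+\nu)\,m .
\]
This is at most \(2m\) when \(kh(\mu+\nu)\) is less than a small constant. Induction proves (1).

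Statement (3) follows from \eqref{eq:F}, \eqref{eq:normal} and \(|\zeta_j-z_j|=\OO(h|u_j|)\). Finally, \(\tilde\varphi_h\) preserves \(H_h\). Hence
\[
|H_h(\zeta_k)-H_h(\zeta_0)|\le Ckh\,(m^2+\delta\nu^2)\le Cm .
\]
Since \(H_h=H+\OO(\delta)\) and \(\zeta_j=z_j+\OO(hm)\), this proves (2).
\end{proof}

\subsection{Starting Values and Noether Quantities}

The simplest starting value is \(v_0=0\), for which \(\mu\le C\delta\). Better ones are supplied by \eqref{eq:iter}, which for the present method reads
\begin{equation}\label{eq:start}
w_{k+1}(z)=w_k(z)+(I-R(z))^{-1}\big(v_1-w_k(z_1)\big),\qquad (z_1,v_1)=\Psi(z,w_k(z)).
\end{equation}
One value of \(w_{k+1}\) requires two values of \(w_k\) and one step of the method. Thus \(w_k(z_0)\) costs \(2^k-1\) steps.

\begin{corollary}\emph{(Global Error and Exponentially Long Times)}\label{cor:global}
\begin{enumerate}
\item Suppose that \(\varphi_t(z_0)\) lies in the interior of \(\K\) for \(0\le t\le T\), and let \(v_0=0\). There are \(C_T,h_T>0\), independent of \(s\), such that
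\[
|z_k-\varphi_{kh}(z_0)|\le C_T(C_0h)^s\qquad\text{for }h\le h_T,\ kh\le T .
\]
\item There is \(c>0\) such that, for small \(h\) and \(1\le T\le e^{c/h}\), a starting value \(v_0\) can be computed in \(\OO(T^{1/4})\) steps for which
\[
|v_k|+|H(z_k)-H(z_0)|\le C(C_0h)^s
\]
whenever \(kh\le T\) and \(z_0,\dots,z_k\in\K\).
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), we have \(\mu=\OO(\delta)\), so the time interval of Theorem \ref{thm:main} contains \([0,T]\) when \(h\) is small. Since \(\tilde\varphi_h=\varphi_h+\OO(h\delta)\), part (3) of that theorem gives \(\zeta_{j+1}=\varphi_h(\zeta_j)+\OO(h\delta)\). The discrete Gronwall inequality gives the bound, and shows inductively that the orbit stays in \(\K\).

For (2), take \(v_0=w_k(z_0)\) from \eqref{eq:start}, where \(k\) is the least integer with \(16^k\ge C'T\) and \(C'\) is a large constant. This \(k\) is admissible in Lemma \ref{lem:section} if \(c\) is small. Then \(\mu=\OO(\delta/(C'T))\), and Theorem \ref{thm:main} applies up to time \(T\). The cost is less than \(2^k=\OO(T^{1/4})\).
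\end{proof}

The method therefore has order at least \(s\) as \(h\to0\), and it converges geometrically as \(s\to\infty\) with \(h\) fixed. It also inherits symmetries. Let \(a(z)\) generate a group of Euclidean isometries preserving \(\theta\) and \(H\). Then \(\mathbb S\) is invariant, and \(\eta=a(q)\) belongs to \(\PP_s\). Equation \eqref{eq:step} shows that \(p\cdot a(z)\) is conserved exactly. By \eqref{eq:v}, the Noether quantity \(\theta(z)\cdot a(z)\) has error \(\OO(h(\mu+\delta))\) on the whole time interval of Theorem \ref{thm:main}.

\section{Nonexistence on the Original Phase Space}

The method above is symplectic on \(T^*U\), and not on \(U\) itself. We now show that this cannot be avoided. In this section the data are only assumed to be smooth.

\subsection{Finite Methods}

Fix a step size, a Hamiltonian, a potential \(\theta^0\) with \(d\theta^0\) nondegenerate, and an integer \(1\le r\le2n\). A method may depend on these in any way. It is required to handle the potentials
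\[
\theta^\alpha=\theta^0+\sum_{i=1}^r\alpha_i\,dz^i,\qquad \alpha\in C_c^\infty(U,\R^r),
\]
for small \(\alpha\). A general-purpose method corresponds to \(r=2n\).

Let \(V\subset U\) be open, and let \(\mathcal A\) be an open neighborhood of \(\alpha=0\) in some \(C^\ell\) norm, \(\ell\ge1\). A \emph{finite method} consists of an integer \(k\ge0\) and maps
\[
\Phi_\alpha,\ Z^1_\alpha,\dots,Z^m_\alpha:V\to U,\qquad\alpha\in\mathcal A,
\]
with the following properties.
\begin{enumerate}
\item[(a)] The maps are continuous in \((\alpha,z)\). Moreover, \(\Phi_\alpha(z)\) is smooth in \((\alpha,z)\) when \(\alpha\) is restricted to a finite-dimensional affine space.
\item[(b)] If \(\alpha,\alpha'\in\mathcal A\) have the same derivatives of orders \(0,\dots,k\) at each of \(Z^1_\alpha(z),\dots,Z^m_\alpha(z)\), then \(\Phi_{\alpha'}(z)=\Phi_\alpha(z)\).
\end{enumerate}
Here \(\Phi_\alpha(z)\) is the result of one step, and the \(Z^i_\alpha(z)\) are the points at which the data were evaluated.

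This definition covers any method given by finitely many smooth equations in the stage points, the output, any auxiliary unknowns, and finitely many derivatives of the data at the stage points, near a solution with nonsingular Jacobian. Property (a) is then the implicit function theorem, and (b) is local uniqueness. Evaluations of \(\Omega\), of the Poisson matrix \(\Omega^{-1}\), and of \(X\) are all permitted, since they are determined by derivatives of \(\theta\).

\subsection{The Obstruction}

\begin{theorem}\emph{(Obstruction to Symplectic Integration)}\label{thm:nogo}
Suppose that a finite method satisfies \(\Phi_\alpha^*d\theta^\alpha=d\theta^\alpha\) on \(V\) for all \(\alpha\in\mathcal A\). If \(\Phi_0(z_0)\ne z_0\), then the Poisson brackets \(\{z^i,z^j\}\) of \(d\theta^0\) vanish at \(z_0\) for all \(i,j\le r\). In particular, \(r\le n\).
\end{theorem}

\begin{proof}
Suppose that one of these brackets is nonzero at \(z_0\). Shrink \(\mathcal A\) and \(V\) so that, throughout \(\mathcal A\times V\), the form \(d\theta^\alpha\) is nondegenerate, that bracket is nonzero, and \(\Phi_\alpha(z)\ne z\).

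\emph{Reduction to a single point.} Choose \((\alpha^*,z^*)\in\mathcal A\times V\) to maximize the number of indices \(i\) with \(Z^i_\alpha(z)\ne z\). These inequalities persist nearby. By maximality, the remaining equalities \(Z^i_\alpha(z)=z\) persist as well. Hence there is a ball \(\mathcal B\) about \(z^*\) such that, for \(z\in\mathcal B\) and \(\alpha\) near \(\alpha^*\), the point \(\Phi_\alpha(z)\) lies outside the closure of \(\mathcal B\), and each \(Z^i_\alpha(z)\) either equals \(z\) or lies outside this closure.

Let \(\chi\in C_c^\infty(\mathcal B)\) equal \(1\) on a smaller ball \(\mathcal B'\). Take \(\alpha=\alpha^*+\chi\beta\), where \(\beta\) is a small polynomial of degree at most \(k+1\). By (b), for \(z\in\mathcal B'\) the value \(\Phi_\alpha(z)\) depends only on \(z\) and the \(k\)-jet \(j^k\beta(z)\). We may therefore write
\[
\Phi_\alpha(z)=\mathcal F(z,j^k\beta(z)).
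\]
The function \(\mathcal F\) is defined on the product of \(\mathcal B'\) and a ball of jets. It is smooth by (a), because each jet can be represented by its Taylor polynomial.

We identify \(\beta\) with \(\sum_{i\le r}\beta_i\,dz^i\), and put \(\omega=d\theta^{\alpha^*}\). The perturbation vanishes near \(\Phi_\alpha(z)\), so symplecticity reads
\begin{equation}\label{eq:darboux}
\Phi_\alpha^*\,\omega=\omega+d\beta\qquad\text{on }\mathcal B'.
\end{equation}

\emph{The highest derivatives.} Fix \(z\) and \(\beta\). Put \(\omega'=(\omega+d\beta)_z\) and \(M=D\Phi_\alpha(z)\). By \eqref{eq:darboux}, \(M\) is invertible. For a covector \(\xi\), define \(\xi^\sharp\) by \(i_{\xi^\sharp}\omega'=\xi\).

Let \(\xi,\eta\) be covectors, let \(a,b\in\operatorname{span}(dz^1,\dots,dz^r)\), and add to \(\beta(x)\) the polynomial
\[
t\,a\,\frac{(\xi\cdot(x-z))^{k+1}}{(k+1)!}+t'\,b\,\frac{(\eta\cdot(x-z))^{k+1}}{(k+1)!},
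\]
with \(t,t'\) small. The \(k\)-jet at \(z\) is unchanged, and hence so is \(\Phi_\alpha(z)\). By the chain rule, the Jacobian becomes
\[
M\big(I+t\,\tau(\xi,a)\otimes\xi+t'\,\tau(\eta,b)\otimes\eta\big),
\]
where \(M\tau(\xi,a)\) is the derivative of \(\mathcal F\) with respect to the jet variables of order \(k\), in the direction \(a\otimes\xi^{\otimes k}\). Writing \(\tau=\tau(\xi,a)\) and \(\tau'=\tau(\eta,b)\), the left side of \eqref{eq:darboux} at \(z\) becomes
\begin{equation}\label{eq:symbol}
\omega'+t\,\xi\wedge i_\tau\omega'+t'\,\eta\wedge i_{\tau'}\omega'+tt'\,\omega'(\tau,\tau')\,\xi\wedge\eta .
\end{equation}

Suppose first that \(k\ge1\). The right side of \eqref{eq:darboux} at \(z\) remains \(\omega'\). The coefficient of \(t\) in \eqref{eq:symbol} shows that \(\tau(\xi,a)=\lambda(\xi,a)\,\xi^\sharp\) for \(\xi\ne0\), with \(\lambda\) a continuous scalar function. The coefficient of \(tt'\) then gives
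\[
\lambda(\xi,a)\,\lambda(\eta,a)\,\omega'(\xi^\sharp,\eta^\sharp)\,\xi\wedge\eta=0 .
\]
If \(\lambda(\xi,a)\ne0\), we can choose \(\eta\) so close to \(\xi\) that \(\lambda(\eta,a)\ne0\), and with \(\omega'(\xi^\sharp,\eta^\sharp)\ne0\). The latter implies \(\xi\wedge\eta\ne0\), which is a contradiction. So \(\tau\) vanishes identically. The tensors \(a\otimes\xi^{\otimes k}\) span the jet variables of order \(k\), and \(z\) and \(\beta\) were arbitrary. Therefore \(\mathcal F\) does not depend on these variables. Repeating the argument, we reduce to \(k=0\).

When \(k=0\), the vector \(\tau\) depends only on \(a\), and the right side of \eqref{eq:darboux} at \(z\) becomes \(\omega'+t\,\xi\wedge a+t'\,\eta\wedge b\). Comparison with \eqref{eq:symbol} gives \(\xi\wedge(i_\tau\omega'-a)=0\) for every \(\xi\), so \(\tau=a^\sharp\). The coefficient of \(tt'\) now gives \(\omega'(a^\sharp,b^\sharp)=0\) for all \(a,b\). This says that all the brackets \(\{z^i,z^j\}\) with \(i,j\le r\) vanish, contrary to our assumption.

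Finally, an isotropic subspace has dimension at most \(n\), so \(r\le n\).
\end{proof}

A consistent method moves every point with \(X(z_0)\ne0\) once \(h\) is small. Taking \(r=2n\), we conclude that no consistent finite method preserves all symplectic forms, even for a single Hamiltonian and in dimension two. Since symplectic structures are Poisson structures, there is no such general-purpose Poisson integrator either. The theorem is sharp in the following sense.

\begin{corollary}\emph{(Potentials with \(r\) Components)}
Consider the potentials \(\theta=\sum_{i\le r}\theta_i(z)\,dz^i\) with \(d\theta\) nondegenerate, where necessarily \(r\ge n\). Near a point with \(X\ne0\), and for small \(h\), a consistent symplectic finite method for this class exists if and only if \(r=n\).
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{thm:nogo}. If \(r=n\), then \(d\theta=\sum_{i\le n}d\theta_i\wedge dz^i\), and so \((z^1,\dots,z^n,\theta_1,\dots,\theta_n)\) is a local Darboux chart. The implicit midpoint rule in this chart is a consistent symplectic finite method.
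\end{proof}

\section{Conclusions and Future Work}

We have shown that exact preservation of an arbitrary noncanonical symplectic form is impossible for a one-step method with finitely many evaluations. The consequences for which such preservation is usually sought are nevertheless available. A Galerkin discretization of the penalized phase space action is symplectic on the doubled space and has the accuracy of the underlying polynomials. With the starting values \eqref{eq:start}, it follows a nearby noncanonical Hamiltonian system on the original space, up to an exponentially small defect per step, for exponentially long times.

\subsection{Future Work}

\subsubsection{Unprepared Starting Values} For \(v_0=0\), our estimates cover times of order \(\min(\delta^{-1},e^{c/h})\). We do not know the true time scale for this choice when \(s\) is fixed.

\subsubsection{Poisson Systems} The construction requires a global potential \(\theta\) and a nondegenerate form. Theorem \ref{thm:nogo} applies to Poisson systems, but we have no counterpart of Theorem \ref{thm:main} for Poisson structures of varying rank.

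\subsubsection{Numerical Performance} We have not optimized the constants or the parameter \(\kappa\), and we report no numerical experiments. A comparison with the methods of \cite{Kraus,BHL} on guiding center problems would be a natural next step.

\appendix
\section{Proofs of the Exponential Estimates}

Both proofs follow the scheme of \cite{Nei}. Each iteration reduces an error by a fixed factor and shrinks the complex domain by \(\Lambda h\), where \(\Lambda\) is a large constant, so a number of iterations proportional to \(1/h\) is possible. We write \(\|\cdot\|_k\) for the supremum norm on \(\K_{\rho-k\Lambda h}\). The constants \(C\) below do not depend on \(\Lambda\).

We use one estimate repeatedly. Suppose that \(z\in\K_{\rho-(k+1)\Lambda h}\), and that \(z'\) and \(z''\) lie within \(\Lambda h/2\) of \(z\). Cauchy's inequality gives, for holomorphic \(\Delta\),
\begin{equation}\label{eq:cauchy}
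|\Delta(z')-\Delta(z'')|\le\frac{C\|\Delta\|_k}{\Lambda h}\,|z'-z''| .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:section}]
We show by induction that \(w_k\) and \(e_k\) are holomorphic on \(\K_{\rho-k\Lambda h}\), with
\[
\|e_k\|_k\le16^{-k}\|e_0\|_0,\qquad \|w_k\|_k\le C\gamma .
\]
Put \(\Delta=w_{k+1}-w_k\) and \(f_k(z)=f(z,w_k(z))\). Since \(e_k=(I-G)\Delta\), we have
\[
e_{k+1}=\big[g(z,w_{k+1})-g(z,w_k)-G\Delta\big]-\big[w_k(f_{k+1})-w_k(f_k)\big]-\big[\Delta(f_{k+1})-\Delta(z)\big].
\]
For large \(\Lambda\), the points \(f_k\) and \(f_{k+1}\) are within \(\Lambda h/2\) of \(z\).

The first bracket is at most \(Ch\|\Delta\|_k\), because \(w_k,w_{k+1}=\OO(h)\) and \(\partial_wg(z,0)=G+\OO(h)\). For the second, \(|f_{k+1}-f_k|\le Ch\|\Delta\|_k\) and \(\|w_k\|_k\le Ch\), so \eqref{eq:cauchy} again gives \(Ch\|\Delta\|_k\). The third is at most \(C\|\Delta\|_k/\Lambda\) by \eqref{eq:cauchy}. Hence
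\[
\|e_{k+1}\|_{k+1}\le C(h+\Lambda^{-1})\|e_k\|_k\le\tfrac1{16}\|e_k\|_k
\]
for large \(\Lambda\) and small \(h\). Summing the increments gives the bounds on \(w_k\) and on \(w-w_k\). We stop at \(\bar k=\lfloor\rho/(2\Lambda h)\rfloor\). The iteration preserves reality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bea}]
The existence of an interpolating vector field is classical \cite{BG}. We include the argument because we need the factor \(\delta\) and the uniformity in \(s\).

Let \(\psi_Y^t\) be the flow of a vector field \(Y\). Put
\[
Y_0=hX,\qquad \Delta_k=F-\psi^1_{Y_k},\qquad Y_{k+1}=Y_k+\Delta_k .
\]
After shrinking \(\rho\), we have \(\|\Delta_0\|_0=\OO(h\delta)\). Suppose that \(\|\Delta_j\|_j\le2^{-j}\|\Delta_0\|_0\) for \(j\le k\). Then \(Y_k\) and \(Y_{k+1}\) equal \(hX+\OO(h\delta)\). By \eqref{eq:cauchy} and \(\delta=\OO(h)\), the field \(Y_k\) has Lipschitz constant \(\OO(h)\) within distance \(\Lambda h/2\) of the next domain.

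Let \(x(t)\) and \(\tilde x(t)\) be the trajectories of \(Y_k\) and \(Y_{k+1}\) starting at a point \(z\) of that domain. Gronwall's inequality gives \(|\tilde x-x|\le C\|\Delta_k\|_k\) on \([0,1]\), and
\[
-\Delta_{k+1}(z)=\int_0^1\big(Y_k(\tilde x)-Y_k(x)\big)\,dt+\int_0^1\big(\Delta_k(\tilde x)-\Delta_k(z)\big)\,dt .
\]
Thus \(\|\Delta_{k+1}\|_{k+1}\le C(h+\Lambda^{-1})\|\Delta_k\|_k\le\frac12\|\Delta_k\|_k\). After \(\lfloor\rho/(2\Lambda h)\rfloor\) iterations, we obtain
\[
Y=hX+\OO(h\delta),\qquad \psi_Y^1=F+\OO(\delta\nu).
\]

It remains to show that \(Y\) is nearly Hamiltonian. Shrink \(\rho\) again, and let \(\mathcal T=\int_0^1(\psi^t_Y)^*\,dt\). This operator acts on functions and on one-forms, and it commutes with \(d\). Cartan's formula gives
\[
(\psi_Y^1)^*\theta_h-\theta_h=\mathcal T(i_Yd\theta_h)+d\,\mathcal T(i_Y\theta_h).
\]
Put \(\beta=i_Yd\theta_h+h\,dH\). Since \(i_Xd\theta=-dH\), we have \(\beta=\OO(h\delta)\). By the hypothesis on \(F\),
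\[
\mathcal T\beta=dS_1+\OO(\delta\nu)
\]
for a holomorphic function \(S_1\) which is real for real arguments.

The maps \(\psi^t_Y\) are \(\OO(h)\)-close to the identity together with their derivatives. By \eqref{eq:cauchy}, for large \(\Lambda\) and small \(h\) we therefore have \(\|(I-\mathcal T)\alpha\|_{k+1}\le\frac12\|\alpha\|_k\) for every holomorphic one-form \(\alpha\). With \(\bar k=\lfloor\rho/(2\Lambda h)\rfloor\),
\[
\beta=(I-\mathcal T)^{\bar k}\beta+\sum_{k<\bar k}(I-\mathcal T)^k\mathcal T\beta=-h\,dH_1+\OO(\delta\nu),\qquad H_1=-\frac1h\sum_{k<\bar k}(I-\mathcal T)^kS_1 .
\]
In particular, \(dH_1=\OO(\delta)\). Restrict to a fixed finite union of balls which covers \(\K\), and subtract a real constant from \(H_1\) on each component. Then \(H_1=\OO(\delta)\).

With \(H_h=H+H_1\), we have \(i_Yd\theta_h=-h\,dH_h+\OO(\delta\nu)\). Thus \(Y\) differs by \(\OO(\delta\nu)\) from \(h\) times the Hamiltonian vector field of \((\theta_h,H_h)\). It follows that \(F=\tilde\varphi_h+\OO(\delta\nu)\).
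\end{proof}

\end{document}
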